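\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[Power sums and Ramanujan's congruences]{Power sums of parts explain Ramanujan's congruences mod $5$ and $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyson asked for natural ways to divide the partitions of $5n+4$ and $7n+5$
into five and seven equal classes, and proposed the rank. We show that this
can be done simply by adding up a power of each part. The sum of the cubes of
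the parts mod $7$ divides the partitions of $7n+5$ into seven equal classes,
and the sum of the fifth powers mod $25$ divides the partitions of $5n+4$ into
five equal classes. For cubes we find the whole $7$-dissection as a sum of six
products. We also prove a converse: up to trivial changes, these are the only
cases in which a polynomial, summed over the parts and reduced mod a prime
$\ell$, divides the partitions of $\ell n+\delta$ into $\ell$ equal classes.
In particular there is no such polynomial for the congruence mod $11$.
\end{abstract}

\maketitle

\section{Dividing partitions into equal classes}
\label{sec:intro}

Let $p(n)$ be the number of partitions of $n$. Ramanujan's congruences are
\begin{align}
p(5n+4) &\equiv 0 \pmod{5}, \label{eq:ram5}\\
p(7n+5) &\equiv 0 \pmod{7}, \label{eq:ram7}\\
p(11n+6) &\equiv 0 \pmod{11}. \label{eq:ram11}
\end{align}
In 1944 Dyson \cite{Dy} asked for a rule that sorts the partitions concerned
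into $5$, $7$ or $11$ classes of the same size. His candidate for
\eqref{eq:ram5} and \eqref{eq:ram7} was the residue of the \textit{rank}, the
largest part minus the number of parts. Atkin and Swinnerton-Dyer \cite{ASD}
proved him right. Garvan \cite{Ga23} later gave a proof mod $5$ based on
Hecke-Rogers series, and his call for more elementary explanations was our
starting point. Other rules are now known. They include the crank of Andrews
and Garvan \cite{AG} and the $t$-core cranks of Garvan, Kim and Stanton
\cite{GKS}, which also cover \eqref{eq:ram11}, and the mod $5$ statistics of
Berkovich and Garvan \cite{BG}.

All of these rules compare parts with one another or use the shape of the
Ferrers diagram. We show that for $5$ and $7$ it is enough to look at the parts
one at a time. For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ let
$$
S_k(\lambda)=\lambda_1^k+\lambda_2^k+\cdots,
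$$
and let $N_k(m,t,n)$ be the number of partitions of $n$ with
$S_k(\lambda)\equiv m\pmod t$.

\begin{theorem}
\label{thm:main}
For every integer $n\ge0$,
\begin{align}
N_5(m,25,5n+4)&=\tfrac15\,p(5n+4) &&(m=4,9,14,19,24),\label{eq:main5}\\
N_3(m,7,7n+5)&=\tfrac17\,p(7n+5) &&(m=0,1,\dots,6).\label{eq:main7}
\end{align}
The classes remain equal in size if we count only the partitions whose parts
divisible by $5$ (respectively $7$) form a prescribed multiset.
\end{theorem}

Here is the case $n=0$.
$$
\begin{array}{lrr}
\lambda & S_5 & \text{mod }25\\ \hline
4 & 1024 & 24\\
3+1 & 244 & 19\\
2+2 & 64 & 14\\
2+1+1 & 34 & 9\\
1+1+1+1 & 4 & 4\\
&&\\
&&
\end{array}
\qquad
\begin{array}{lrr}
\lambda & S_3 & \text{mod }7\\ \hline
5 & 125 & 6\\
4+1 & 65 & 2\\
3+2 & 35 & 0\\
3+1+1 & 29 & 1\\
2+2+1 & 17 & 3\\
2+1+1+1 & 11 & 4\\
1+1+1+1+1 & 5 & 5
\end{array}
$$
Mod $7$, the sum of the cubes is the number of parts congruent to $1$, $2$ or
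$4$ minus the number congruent to $3$, $5$ or $6$.

Conjugation turns Theorem \ref{thm:main} into a statement about linear forms.
If $f(0)=0$, then the sum of $f$ over the parts of the conjugate of $\lambda$
is $\sum_i(f(i)-f(i-1))\lambda_i$. The choices $f(x)=(x^5-x)/5$ and
$f(x)=(x^3-x)/6$ give

\begin{corollary}
\label{cor:linear}
The residue mod $5$ of
$$
(\lambda_2+2\lambda_3+\lambda_4)+(\lambda_7+2\lambda_8+\lambda_9)
+(\lambda_{12}+2\lambda_{13}+\lambda_{14})+\cdots
$$
divides the partitions of $5n+4$ into five equal classes. The residue mod $7$
of $\sum_i\binom i2\lambda_i$ divides the partitions of $7n+5$ into seven equal
classes.
\end{corollary}

Our second theorem says that no other polynomial works. Let $\ell$ be a prime
and $0\le\delta<\ell$. A \textit{weight} is a function $w:\Z\to\Z/\ell\Z$. We
say that $w$ \textit{splits} $\ell n+\delta$ if, for every $n\ge0$, the value
of $\sum_i w(\lambda_i)$ divides the partitions of $\ell n+\delta$ into $\ell$
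equal classes.

\begin{theorem}
\label{thm:class}
Let $w$ be the reduction mod $\ell$ of an integer-valued polynomial or, more
generally, any weight whose period is a power of $\ell$. Then $w$ splits
$\ell n+\delta$ if and only if there are $\alpha,\beta\in\Z/\ell\Z$, with
$\beta\ne0$, such that one of the following holds.
\begin{enumerate}
\item[(i)] $(\ell,\delta)=(5,4)$, and $w(x)=\alpha x+\beta\,\frac{x^5-x}{5}$
whenever $5\nmid x$.
\item[(ii)] $(\ell,\delta)=(7,5)$, and $w(x)=\alpha x+\beta x^3$ whenever
$7\nmid x$.
\end{enumerate}
\end{theorem}

So power sums, like the rank, explain \eqref{eq:ram5} and \eqref{eq:ram7} but
not \eqref{eq:ram11}.

To our knowledge both theorems are new. The closest earlier work is the
following. Eichhorn, Kronholm and Larsen \cite{EKL} used statistics that are
linear in the multiplicities of the parts to explain congruences for partitions
with bounded largest part, where the generating functions are rational. The
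connection between odd power sums of parts and quasimodular forms appears in
work of Zagier \cite{Za} and van Ittersum \cite{vI}. The total of
$S_3(\lambda)$ over all partitions of $7n+5$ is known to be divisible by $7$
(see Bal \cite{Ba}), and \eqref{eq:main7} explains this congruence too. Daniels
\cite{Da} found vanishing coefficients on arithmetic progressions for the
partition product with its factors twisted by the Legendre symbol mod $5$.

In Section \ref{sec:klein} we collect the facts we need about Klein forms. We
prove Theorem \ref{thm:main} in Sections \ref{sec:five} and \ref{sec:seven},
and Theorem \ref{thm:class} in Section \ref{sec:class}.

\section{Generating functions and Klein forms}
\label{sec:klein}

We write $e(z)=\exp(2\pi iz)$ and $(a;q)_\infty=\prod_{n\ge0}(1-aq^n)$. As in
\cite{Ga23},
\begin{gather*}
j(z;q)=(z;q)_\infty(z^{-1}q;q)_\infty(q;q)_\infty,\qquad
J_{b,a}=j(q^a;q^b),\qquad J_b=(q^b;q^b)_\infty,\\
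U_{\ell,r}\Bigl(\sum_n a(n)q^n\Bigr)=\sum_n a(\ell n+r)q^n.
\end{gather*}
Throughout, $\zeta=e(1/\ell)$. For a weight $w$ we put
\begin{equation}
F_w(q)=\prod_{n\ge1,\ \ell\nmid n}\frac1{1-\zeta^{w(n)}q^n}.
\label{eq:Fw}
\end{equation}

\begin{lemma}
\label{lem:crit}
A weight $w$ splits $\ell n+\delta$ if and only if $U_{\ell,\delta}(F_w)=0$. In
that case the classes remain equal in size when the parts divisible by $\ell$
are prescribed.
\end{lemma}
\begin{proof}
Integers $a_0,\dots,a_{\ell-1}$ satisfy $\sum a_k\zeta^k=0$ exactly when they
are all equal. So $w$ splits $\ell n+\delta$ if and only if $U_{\ell,\delta}$
annihilates
$$
\sum_\lambda\zeta^{\sum_i w(\lambda_i)}q^{|\lambda|}
=F_w(q)\prod_{n\ge1}\frac1{1-\zeta^{w(\ell n)}q^{\ell n}}.
$$
The last product is an invertible power series in $q^\ell$, which gives the
first statement. If the parts divisible by $\ell$ are prescribed, then this
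product is replaced by a monomial in $q^\ell$, which gives the second.
\end{proof}

Let $\operatorname{Im}\tau>0$ and $Q=e(\tau)$. For a row vector
$v=(x,y)\in\mathbb{Q}^2\setminus\Z^2$ the \textit{Klein form} is, up to a
normalizing constant,
\begin{equation}
\kk_v(\tau)=e\bigl(\tfrac12(x-1)(x\tau+y)\bigr)\,
\frac{j(e(x\tau+y);Q)}{(Q;Q)_\infty^3}.
\label{eq:kdef}
\end{equation}
It is holomorphic and has no zeros in the upper half-plane. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ we
write $(f|_k\gamma)(\tau)=(c\tau+d)^{-k}f(\gamma\tau)$. We need

\begin{theorem}[{Kubert and Lang \cite[Ch.~2, \S1 and Ch.~3, \S4]{KL}}]
\label{thm:KL}
For $\gamma\in\SL$ and $m,n\in\Z$,
\begin{gather}
\kk_v|_{-1}\gamma=\kk_{v\gamma},\qquad \kk_{-v}=-\kk_v,\label{eq:K1}\\
\kk_{v+(m,n)}=(-1)^{mn+m+n}\,e\bigl(\tfrac12(nx-my)\bigr)\,\kk_v.\label{eq:K2}
\end{gather}
If $\{x\}$ is the fractional part of $x$, then the leading exponent of $Q$ in
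$1/\kk_v$ is
\begin{equation}
\tfrac12\{x\}(1-\{x\}).
\label{eq:K3}
\end{equation}
If $N$ is odd, $v_i=(r_i,s_i)/N$ with $r_i,s_i\in\Z$ for $1\le i\le k$, and
\begin{equation}
\sum_i r_i^2\equiv\sum_i r_is_i\equiv\sum_i s_i^2\equiv0\pmod N,
\label{eq:K4}
\end{equation}
then $1/(\kk_{v_1}\cdots\kk_{v_k})$ is a modular form of weight $k$ on
$\Gamma(N)$.
\end{theorem}

\section{Proof of the fifth power theorem}
\label{sec:five}

In this section $\ell=5$, $w(n)=(n^5-n)/5$ and $\omega=e(1/25)$. We have
$S_5(\lambda)=|\lambda|+5\sum_i w(\lambda_i)$. So by Lemma \ref{lem:crit} the
mod $5$ part of Theorem \ref{thm:main} is equivalent to
\begin{equation}
U_{5,4}(F_w(\omega q))=0.
\label{eq:goal5}
\end{equation}
For $n\equiv1,2,3,4\pmod5$ we have $n^5\equiv1,7,-7,-1\pmod{25}$. Hence
\begin{equation}
F_w(\omega q)=\prod_{5\nmid n}\frac1{1-\omega^{n^5}q^n}
=\frac{J_5^2}{j(\omega q;q^5)\,j(\omega^7q^2;q^5)}.
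\label{eq:F5}
\end{equation}

\subsection{A five-term theta identity}
For $v=(x,y)$ with $7v\notin\Z^2$ we define
$$
\Phi_v=\frac1{\kk_v\,\kk_{7v}}.
$$
Since $1+7^2=50$, equations \eqref{eq:K1} and \eqref{eq:K2} give
\begin{equation}
\Phi_v|_2\gamma=\Phi_{v\gamma},\qquad
\Phi_{v+(m,n)}=e\bigl(25(my-nx)\bigr)\,\Phi_v.
\label{eq:Phitrans}
\end{equation}
Now let $v$ have order $25$ in $\mathbb{Q}^2/\Z^2$. Then $\Phi_v$ depends only
on $v$ mod $\Z^2$. Also $49v=-v+50v$ and $50v\in2\Z^2$, so that
$\kk_{49v}=-\kk_v$ and
\begin{equation}
\Phi_{7v}=-\Phi_v.
\label{eq:Phi7}
\end{equation}

\begin{lemma}
\label{lem:five}
If $v$ has order $25$ in $\mathbb{Q}^2/\Z^2$, then
$$
\Phi_v+\Phi_{6v}+\Phi_{11v}+\Phi_{16v}+\Phi_{21v}=0.
$$
\end{lemma}
\begin{proof}
Call the sum $\Psi_v$. We have $\Psi_v|_2\gamma=\Psi_{v\gamma}$, and $\SL$ is
transitive on the points of order $25$. So it suffices to show that
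$\Psi:=\Psi_{(0,1)/25}$ vanishes. If $\gamma$ has bottom row $(c,d)$, then
\begin{equation}
\Psi|_2\gamma=\Psi_{(c,d)/25}.
\label{eq:Psicusp}
\end{equation}
The group $(\Z/25\Z)^\times$ is the direct product of $\{1,6,11,16,21\}$ and the
subgroup generated by $7$. Thus \eqref{eq:Phi7} gives
$\Psi_{dv}=\leg d5\Psi_v$. By \eqref{eq:Psicusp} and \eqref{eq:K3}, $\Psi$ is a
holomorphic modular form of weight $2$ on $\Gamma_0(25)$ with character
$\leg d5$. A parabolic element of $\Gamma_0(5)$ has $d\equiv\pm1\pmod5$, so the
character is trivial on it.

Suppose that $\Psi\ne0$. Then its order at each cusp, measured in the local
variable, is a nonnegative integer. Since $\Gamma_0(25)$ has index $30$, the
valence formula shows that these orders add up to at most $2\cdot30/12=5$.

The cusps are $\infty$, the four cusps $a/5$, and the cusp $0$, which has width
$25$. At a cusp $a/5$ every term of \eqref{eq:Psicusp} has positive order by
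\eqref{eq:K3}. So these four cusps contribute at least $4$. At the cusp $0$
the terms are $\Phi_{(r,0)/25}$, where $r=1,6,11,16,21$. If $r'$ is the least
positive residue of $7r$ mod $25$, the order of this term in $Q^{1/25}$ is
$$
\frac{r(25-r)+r'(25-r')}{50}=3,\ 5,\ 4,\ 6,\ 3,
$$
respectively. The total is at least $4+3>5$, a contradiction.
\end{proof}

\begin{remark}
The case $v=(1,0)/25$ of the lemma reads
$$
\frac1{J_{25,1}J_{25,7}}+\frac{q^3}{J_{25,9}J_{25,12}}
=\frac1{J_{25,3}J_{25,4}}+\frac q{J_{25,2}J_{25,11}}
+\frac{q^2}{J_{25,6}J_{25,8}}.
$$
\end{remark}

\subsection{Completing the proof}
Let $v=(5,1)/25$ and $q=e(\tau/5)$. Then $7v\equiv(10,7)/25\pmod{\Z^2}$. By
\eqref{eq:kdef} and \eqref{eq:F5},
$$
\Phi_v(\tau)=c\,q\,J_5^4\,F_w(\omega q)
$$
for some constant $c\ne0$. For an integer $b$ we have
$$
v\begin{pmatrix}1&b\\0&1\end{pmatrix}=\frac{(5,1+5b)}{25}
\equiv(1+5b)\,v\pmod{\Z^2}.
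$$
So Lemma \ref{lem:five} says that $\sum_{b=0}^4\Phi_v(\tau+b)=0$. In other
words, $qJ_5^4F_w(\omega q)$ has no term whose exponent is divisible by $5$.
Since $J_5$ is an invertible power series in $q^5$, this proves
\eqref{eq:goal5}.\qed

\section{Proof of the cube theorem}
\label{sec:seven}

In this section $\ell=7$ and $w(n)=n^3$. We find the complete $7$-dissection of
the generating function. It should be compared with the dissection of the crank
generating function in \cite{Ga88}, in which the same six products of theta
functions occur.

\begin{theorem}
\label{thm:diss}
Let $\zeta=e(1/7)$, $A=J_{49,21}$, $B=J_{49,14}$ and $C=J_{49,7}$. Then
\begin{align}
&\sum_\lambda\zeta^{S_3(\lambda)}q^{|\lambda|}
=\frac{(\zeta^2q^7;q^7)_\infty(\zeta^{-2}q^7;q^7)_\infty}{J_7^3}
\Bigl(A^2+\zeta\,qAB+(\zeta+\zeta^2)\,q^2B^2
\label{eq:diss}\\
&\qquad+(\zeta^2+\zeta^3+\zeta^6)\,q^3AC-(\zeta^5+\zeta^6)\,q^4BC
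-(1+\zeta+\zeta^4)\,q^6C^2\Bigr).
\nonumber
\end{align}
\end{theorem}

No exponent on the right is congruent to $5$ mod $7$. By Lemma \ref{lem:crit},
this gives the mod $7$ part of Theorem \ref{thm:main}.

Let $q=e(\tau/7)$. Let $V$ be the space of modular forms of weight $4$ on
$\Gamma(7)$ that vanish to order at least $2$ at every cusp.

\begin{lemma}
\label{lem:basis}
A basis of $V$ is obtained by multiplying
$$
A^2,\quad qAB,\quad q^2B^2,\quad q^3AC,\quad q^4BC,\quad q^6C^2
$$
by $q^2J_7^6$.
\end{lemma}
\begin{proof}
The modular curve $X(7)$ is Klein's quartic curve, of genus $3$. The map
$f\mapsto f(\tau)\,(d\tau)^2$ identifies $V$ with its space of holomorphic
quadratic differentials, so $\dim V=3\cdot3-3=6$. Klein's three cusp forms of
weight $2$ on $\Gamma(7)$ are
$$
qJ_7^3A,\qquad q^2J_7^3B,\qquad q^4J_7^3C;
$$
see \cite[\S4]{El}. Their six products in pairs lie in $V$. They are linearly
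independent because their orders at $\infty$ are distinct.
\end{proof}

\begin{lemma}
\label{lem:inV}
The function
$$
\Theta=\frac1{\kk_{(0,2)/7}\;\kk_{(1,1)/7}\;\kk_{(2,1)/7}\;\kk_{(4,1)/7}}
$$
belongs to $V$.
\end{lemma}
\begin{proof}
The three sums in \eqref{eq:K4} are $21$, $7$ and $7$. So $\Theta$ is a modular
form of weight $4$ on $\Gamma(7)$, and its order at each cusp is an integer. Let
$\gamma\in\SL$. Multiply the vectors $(0,2)$, $(1,1)$, $(2,1)$, $(4,1)$ by
$\gamma$, and let $r_1,\dots,r_4\in\{0,\dots,6\}$ be the resulting first
coordinates mod $7$. The four vectors are pairwise independent mod $7$, so at
most one $r_i$ is zero. By \eqref{eq:K1} and \eqref{eq:K3}, the order of
$\Theta|_4\gamma$ in $q$ is
$$
\frac1{14}\sum_{i=1}^4r_i(7-r_i)\ge\frac{18}{14}>1.
$$
It is therefore at least $2$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:diss}}
We have $n^3\equiv1\pmod7$ for $n\equiv1,2,4$, and $n^3\equiv-1\pmod 7$ for
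$n\equiv6,5,3$. So the left side of \eqref{eq:diss} is
$$
G(q)=\frac{J_7^2}{j(\zeta q;q^7)\,j(\zeta q^2;q^7)\,j(\zeta q^4;q^7)}.
$$
By \eqref{eq:kdef} there is a constant $c\ne0$ with
$$
\Theta=\frac{c\,q^2J_7^9\,G(q)}
{(\zeta^2q^7;q^7)_\infty(\zeta^{-2}q^7;q^7)_\infty}.
$$
Lemmas \ref{lem:basis} and \ref{lem:inV} now give \eqref{eq:diss}, apart from
the values of the six constants. The factor in front, and each of $A$, $B$ and
$C$, is $1+O(q^7)$. So the constants are the coefficients of $q^r$ in $G(q)$ for
$r=0,1,2,3,4,6$. The values of $S_3$ mod $7$ on the partitions of $r$ are
$$
\begin{array}{c|c|c|c|c|c|c}
r&0&1&2&3&4&6\\ \hline
S_3&0&1&1,2&2,3,6&0,1,2,3,4&0,1,2,2,3,3,4,5,5,6,6
\end{array}
$$
and these give the stated constants.\qed

\medskip
The rank has a symmetric distribution because of conjugation. Theorem
\ref{thm:diss} shows that the sum of cubes has a symmetry as well.

\begin{corollary}
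\label{cor:sym}
Let $n\not\equiv5\pmod7$ and $m\equiv3+(n+2)^{-1}\pmod 7$. Then for all $k$,
$$
N_3(m+k,7,n)=N_3(m-k,7,n).
$$
\end{corollary}
\begin{proof}
For $n\equiv0,1,2,3,4,6$ we have $m\equiv0,1,5,6,2,4$. In each case the
corresponding constant in \eqref{eq:diss} is $\zeta^m$ times a real number. All
the other factors have real coefficients. Hence $\sum_kN_3(m+k,7,n)\zeta^k$ is
real. So $N_3(m+k,7,n)-N_3(m-k,7,n)$ does not depend on $k$, and it is zero for
$k=0$.
\end{proof}

\section{Other polynomials and the modulus $11$}
\label{sec:class}

In this section we prove Theorem \ref{thm:class}. An integer-valued polynomial
is an integer combination of binomial coefficients, so its period mod $\ell$ is
a power of $\ell$.

Adding $\alpha x$ to a weight, or multiplying it by $\beta\ne0$, only permutes
the classes. By Lemma \ref{lem:crit} the values at multiples of $\ell$ do not
matter. So the weights in (i) and (ii) split, by Theorem \ref{thm:main}.

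For the converse we use

\begin{theorem}[{Ahlgren and Boylan \cite{AB}}]
\label{thm:AB}
If $\ell$ is prime, $0\le\delta<\ell$, and $p(\ell n+\delta)\equiv0\pmod\ell$
for all $n\ge0$, then $(\ell,\delta)$ is $(5,4)$, $(7,5)$ or $(11,6)$.
\end{theorem}

From now on $(\ell,\delta)$ is one of these three pairs, and $w$ is a weight of
period $N=\ell^k$ that splits $\ell n+\delta$. We may take $k\ge2$.

For any weight $w'$, the $\ell$ series $F_{w'}(\zeta^bq)$ span the same space as
the $\ell$ components of the $\ell$-dissection of $F_{w'}$. These components
have disjoint supports. So Lemma \ref{lem:crit} and Theorem \ref{thm:AB} show
that
\begin{equation}
\begin{gathered}
w'\text{ splits }\ell n+\delta\text{ if and only if the series }\\
F_{w'}(\zeta^bq)\ \ (b\bmod\ell)\text{ are linearly dependent over }\C.
\end{gathered}
\label{eq:dep}
\end{equation}
We first show that such a dependence forces $w$ to be odd, which makes $F_w$
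modular. Modularity then reduces the problem to the partitions of $\delta$.

\subsection{The weight is odd}
Let $K_+$ be the field of meromorphic functions on $\C\setminus(-\infty,0]$, and
$K_-$ the field of meromorphic functions on $\C\setminus[0,\infty)$. We identify
their elements with their restrictions to the upper half-plane. For $0<x<1$ and
$0\le y<1$ let
$$
D_{x,y}(\tau)=\Bigl(e\Bigl(x+\frac{y-1}{\tau}\Bigr);
e\Bigl(-\frac1\tau\Bigr)\Bigr)_\infty.
$$
We need the fact that
\begin{equation}
\frac{(e(x\tau+y);e(\tau))_\infty}{D_{x,y}(\tau)}\in K_+.
\label{eq:Kplus}
\end{equation}
This is Shintani's product formula \cite[Proposition 5]{Sh}; see also
\cite{Na}. It identifies the quotient, up to the exponential of a Laurent
polynomial in $\tau$, with the double sine function with periods $1,\tau$ at
the point $x\tau+y$, and that function is meromorphic for
$\tau\notin(-\infty,0]$. In \eqref{eq:Kplus} we replace $x$ by $1-x$ and $\tau$
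by $-\overline\tau$, and take complex conjugates. This gives
\begin{equation}
\frac{(e((1-x)\tau-y);e(\tau))_\infty}{D_{x,y}(\tau)}\in K_-.
\label{eq:Kminus}
\end{equation}

\begin{lemma}
\label{lem:odd}
We have $w(-n)=-w(n)$ whenever $\ell\nmid n$.
\end{lemma}
\begin{proof}
Let $w^*(n)=-w(-n)$ and $q=e(\tau/N)$. In the following products $a$ runs over
the integers prime to $\ell$ with $0<a<N$:
\begin{align*}
f_b&=F_w(\zeta^bq)=\prod_a(\zeta^{w(a)+ab}q^a;q^N)_\infty^{-1},\\
f_b^*&=F_{w^*}(\zeta^bq)=\prod_a(\zeta^{-w(a)-ab}q^{N-a};q^N)_\infty^{-1},\\
d_b&=\prod_aD_{a/N,\,\{(w(a)+ab)/\ell\}}^{-1}.
\end{align*}
By \eqref{eq:Kplus} and \eqref{eq:Kminus} we have $f_b/d_b\in K_+$ and
$f_b^*/d_b\in K_-$. The functions $f_b$ and $f_b^*$ have period $N$ in $\tau$,
and $d_b$ has period $\ell$ in $1/\tau$.

By \eqref{eq:dep} the $f_b$ are linearly dependent over $K_+$. Choose a relation
$$
\sum_{b\in I}\phi_bf_b=0\qquad(0\ne\phi_b\in K_+)
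$$
with as few terms as possible, normalized so that $\phi_{b'}=1$ for some
$b'\in I$. It has at least two terms. The substitution $\tau\mapsto\tau+N$ maps
$K_+$ into itself and fixes each $f_b$. By minimality it fixes each $\phi_b$.
Being periodic, $\phi_b$ extends meromorphically to $\C$.

We can also write the relation as
$$
\sum_{b\in I}\psi_bd_b=0,\qquad
\psi_b=\phi_b\,\frac{f_b/d_b}{f_{b'}/d_{b'}}\in K_+,\qquad \psi_{b'}=1.
$$
This is a minimal relation among the $d_b$. The same argument in the variable
$1/\tau$ shows that $\psi_b$ extends meromorphically to $\C\setminus\{0\}$.

Fix $b\in I$ with $b\ne b'$. Then
$$
R:=\frac{f_b\,f_{b'}^*}{f_{b'}\,f_b^*}
=\frac{\psi_b}{\phi_b}\cdot\frac{f_{b'}^*/d_{b'}}{f_b^*/d_b}\in K_-.
$$
Since $R$ has period $N$, it extends to a meromorphic function of $q$ on all of
$\C$. It has no zeros or poles in $|q|<1$. So its logarithmic derivative has
only finitely many poles in $|q|\le1$, all simple and on the unit circle. It
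follows that the coefficients of
$$
q\frac{d}{dq}\log R=\sum_{n\ge1}\rho(n)q^n
$$
are bounded. From \eqref{eq:Fw} we find that
$$
\rho(n)=(\zeta^{bn}-\zeta^{b'n})\sum_{rs=n}r\,
\bigl(\zeta^{sw(r)}-\zeta^{sw^*(r)}\bigr).
$$
If $p\equiv1\pmod N$ is a prime not dividing $n$, then
$\rho(pn)=(p+1)\rho(n)$. There are infinitely many such primes, so $\rho(n)=0$
for all $n$. If the lemma were false, let $n$ be the least positive integer
prime to $\ell$ with $w(n)\ne w^*(n)$. Then
$\rho(n)=n(\zeta^{bn}-\zeta^{b'n})(\zeta^{w(n)}-\zeta^{w^*(n)})\ne0$, a
contradiction.
\end{proof}

\subsection{Reduction to the partitions of $\delta$}
Let $G=(\Z/N\Z)^\times$.

\begin{lemma}
\label{lem:dilate}
For every $u\in G$, the sums $\sum_iw(u\lambda_i)$, where $\lambda$ runs over
the partitions of $\delta$, take each value in $\Z/\ell\Z$ exactly once.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:odd} we can pair the factors of $f_b$ belonging to $a$ and
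$N-a$. By \eqref{eq:kdef}, this shows that $F_w(\zeta^bq)$ is the product of a
nonzero constant, a function independent of $w$ and $b$, and
$$
P_{w,b}=\prod_{a\in G/\{\pm1\}}\kk_{(a/N,\ (w(a)+ab)/\ell)}^{-1}.
$$
By \eqref{eq:K1} and \eqref{eq:K2}, the choice of representatives changes
$P_{w,b}$ only by a nonzero constant.

Let $w'(n)=u\,w(un)$, which is also odd on $G$. Choose $\gamma\in\SL$ congruent
to $\left(\begin{smallmatrix}u^{-1}&0\\0&u\end{smallmatrix}\right)$ mod $N$. If
$a\equiv ua'\pmod N$, then
$$
\Bigl(\frac aN,\frac{w(a)+ab}\ell\Bigr)\gamma\equiv
\Bigl(\frac{a'}N,\frac{w'(a')+a'u^2b}\ell\Bigr)\pmod{\Z^2}.
$$
So $\gamma$, acting in weight $|G|/2$, takes $P_{w,b}$ to a nonzero multiple of
$P_{w',u^2b}$. By \eqref{eq:dep}, $w'$ splits $\ell n+\delta$, and hence so does
$n\mapsto w(un)$. The lemma follows because $p(\delta)=\ell$ in all three cases.
\end{proof}

\subsection{The moduli $5$ and $7$}
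Let $m_j$ be the total number of parts equal to $j$ in the partitions of
$\delta$. Adding the $\ell$ sums in Lemma \ref{lem:dilate} gives
\begin{equation}
\sum_{j=1}^\delta m_j\,w(ju)=0\qquad(u\in G).
\label{eq:moment}
\end{equation}
Define a homomorphism $L:G\to\Z/\ell^{k-1}\Z$ by $u^{\ell-1}=(1+\ell)^{L(u)}$.
Then $L(u)\equiv(u^{\ell-1}-1)/\ell\pmod\ell$. The map
$u\mapsto(u\bmod\ell,L(u))$ is an isomorphism from $G$ to
$(\Z/\ell\Z)^\times\times\Z/\ell^{k-1}\Z$. Since $w$ is odd on $G$, there are
unique functions $w_r:\Z/\ell^{k-1}\Z\to\Z/\ell\Z$ with
$$
w(u)=\sum_{r=1,3,\dots,\ell-2}u^r\,w_r(L(u))\qquad(u\in G).
$$
Let $\Delta$ be the forward difference operator. It is nilpotent on such
functions, because $\Delta^{\ell^{k-1}}=(1+\Delta)^{\ell^{k-1}}-1=0$. Equation
\eqref{eq:moment} becomes
$$
M_r(\Delta)\,w_r=0,\qquad\text{where}\quad
M_r(\Delta)=\sum_jm_j\,j^r(1+\Delta)^{L(j)}.
$$
If the lowest nonzero term of $M_r$ has degree $i$, then $\Delta^iw_r=0$. We
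have the following table, in which the last four columns are mod $\ell$.
$$
\begin{array}{c|c|c|c|c|c}
\ell&(m_j)&(L(j))&M_1&M_3&M_5\\ \hline
5&7,3,1,1&0,3,1,1&3\Delta^2+\cdots&2+\cdots&\\
7&12,4,2,1,1&0,2,6,4,6&\Delta^2+\cdots&\Delta+\cdots&1+\cdots
\end{array}
$$

For $\ell=5$ we get $w_3=0$ and $\Delta^2w_1=0$. So on $G$,
$$
w(u)=\alpha u+\beta uL(u)=\alpha u+\beta\,\frac{u^5-u}5.
$$
Lemma \ref{lem:dilate} rules out $\beta=0$. This is case (i).

For $\ell=7$ we get $w(u)=\alpha u+\beta u^3+\kappa uL(u)$ on $G$. Suppose that
$\kappa\ne0$. After adding a linear function and dividing by $\kappa u$, the
weight $n\mapsto w(un)$ becomes
$$
W(n)=nL(n)+t\,(n^3-n),\qquad t=\beta u^2/\kappa.
$$
We can choose $u$ so that $t$ is $0$, $1$ or $3$. Now
$$
W(1)=0,\quad W(2)=4+6t,\quad W(3)=4+3t,\quad W(4)=2+4t.
$$
If $t=0$, the partitions $3+1+1$ and $2+1+1+1$ have the same sum of weights. If
$t=1$, so do $3+1+1$ and $1+1+1+1+1$. If $t=3$, so do $4+1$ and $1+1+1+1+1$.
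Each case contradicts Lemma \ref{lem:dilate}. So $\kappa=0$, and again
$\beta\ne0$. This is case (ii).

\subsection{The modulus $11$}
For $u\in G$ let $h(u)=w(2u)-2w(u)$. By Lemma \ref{lem:dilate} it is nonzero, so
we may put
$$
t_j=t_j(u)=\frac{w(ju)-jw(u)}{h(u)}.
$$
Then $t_1=0$ and $t_2=1$. Lemma \ref{lem:dilate} for the eleven partitions of $6$
says that
\begin{equation}
0,\ 1,\ 2,\ 3,\ t_3,\ t_3+1,\ 2t_3,\ t_4,\ t_4+1,\ t_5,\ t_6
\label{eq:eleven}
\end{equation}
are distinct mod $11$. The definitions also give
\begin{equation}
h(2u)=(t_4-2)h(u),\qquad h(3u)=(t_6-2t_3)h(u),\qquad
t_3(2u)=\frac{t_6-3}{t_4-2}.
\label{eq:rec}
\end{equation}
From \eqref{eq:eleven} we get $t_3\in\{4,5,8,9\}$. The following table lists all
the possibilities for $t_3$, $t_4$ and $t_6$, with the corresponding values of
$t_3(2u)$.
$$
\begin{array}{c|c|c|c|c|c|c|c}
(t_3,t_4)&(4,6)&(4,9)&(5,7)&(5,8)&(8,6)&(9,4)&(9,5)\\ \hline
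t_6&9,\,10&6,\,7&4,\,9&4,\,7&4,\,10&6,\,8&4,\,8\\ \hline
t_3(2u)&7,\,10&2,\,10&9,\,10&2,\,8&3,\,10&7,\,8&4,\,9
\end{array}
$$
Since $t_3(2u)$ must itself lie in $\{4,5,8,9\}$, the table shows that $t_3(u)$
is never $4$ or $8$. Applying this to $2u$, and noting that $5$ does not occur
in the last row, we find that $t_3(2u)=9$ for every $u$. So $t_3$ is identically
$9$, and the table gives $t_4=5$ and $t_6=8$. By \eqref{eq:rec},
$$
h(2u)=3h(u),\qquad h(3u)=h(u)\qquad(u\in G).
$$
Now $2$ is a primitive root mod $N$, so $3\equiv2^i\pmod N$ for some $i$.
Reducing mod $11$ gives $i\equiv8\pmod{10}$. Hence
$h(u)=h(3u)=3^8h(u)=5h(u)$, which is impossible since $h(u)\ne0$. This
completes the proof of Theorem \ref{thm:class}.\qed

\section{Conclusion}
\label{sec:end}

We have shown that Ramanujan's congruences mod $5$ and $7$ are explained by
power sums of the parts, and that no other polynomial summed over the parts
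explains a congruence $p(\ell n+\delta)\equiv0\pmod\ell$. Several problems
remain.
\begin{enumerate}
\item[1.]
Our proofs are not bijective. Find bijections for Theorem \ref{thm:main} that
leave the parts divisible by $\ell$ untouched, and an involution for Corollary
\ref{cor:sym}. For bijections between the classes of the rank and the crank see
\cite{Bij}.
\item[2.]
Determine all splitting weights of arbitrary period. The proof of Lemma
\ref{lem:odd} applies to every period divisible by $\ell$, so the products that
occur are always modular. The final step of our argument, however, needs the
period to be a power of $\ell$.
\item[3.]
Decide whether some nonlinear function of several power sums divides the
partitions of $11n+6$ into eleven equal classes.
\end{enumerate}

\end{document}
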